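\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The $\phi^4$ Theory on Quantum Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct interacting $\phi^4$ theories on four-dimensional quantum Euclidean space, for every $0<q<1$. In the $O_q(4)$-covariant quantization given by planar Feynman graphs, Wick ordering removes all ultraviolet divergences. The perturbation series then converges for small coupling. It defines operator-valued fields with $O_q(4)$-invariant correlation functions, which are reflection positive in the massless case. The ordinary functional integral needs no renormalization at all: for every positive coupling the massless theory exists as a non-Gaussian, dilatation invariant and reflection positive measure. The one-loop divergences of the undeformed theory return as singularities at $q=1$.

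\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 81T75; 81T08; 81R60; 17B37; 46L54
\end{abstract}

\section{Introduction}

A main reason for studying non-commutative space-times is the hope that they remove the ultraviolet divergences of quantum field theory. For spaces with quantum group symmetry this idea is known as $q$-regularization and goes back to Majid~\cite{Maj}: field theory should be well defined for $q\neq1$, and its divergences should come back as singularities in~$q$. Integration and Fourier theory on quantum Euclidean space, see \cite{Fio93,KM,St96,Cou}, were developed with this aim in view. In this paper we prove the expectation, in precise forms and beyond perturbation theory, for the $\phi^4$ interaction on the four-dimensional quantum Euclidean space $\mR^4_q$. Throughout, $q$ is a fixed number with $0<q<1$.

The earlier evidence points in both directions. Oeckl~\cite{Oe} developed a covariant perturbation theory with braided Feynman graphs and showed that it regularizes the tadpole on the quantum $2$-sphere; see also~\cite{HM}. On the other hand, divergences persist on the $E_q(2)$-covariant plane~\cite{CDP}, and on Moyal space the planar graphs diverge exactly as in the undeformed theory~\cite{Filk}. Fuzzy spheres and their $q$-deformations give finite theories because they have finitely many modes~\cite{GKP,St04}. The vacuum energy of a free field on $q$-deformed Euclidean space is studied in~\cite{Wa}. To our knowledge, no interacting theory on a quantum Euclidean space of this type has been controlled to all orders, or constructed non-perturbatively.

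We consider the action
\begin{equation}\label{action}
\int\Big(\frac12\sum_j(\partial^j\phi)^*\partial^j\phi+\frac{m_0^2}{2}\phi^2+\frac g4\phi^4\Big),\qquad \phi^*=\phi,
\end{equation}
with the standard partial derivatives and the invariant integral of $\mR^4_q$. Commuting field variables are incompatible with $O_q(4)$-invariance of the two-point function, so there are two natural ways to quantize. One keeps the symmetry and sums the planar Feynman graphs, which are the graphs that are covariant without a choice of braiding. The other keeps Bose statistics and uses the ordinary functional integral. We construct both.

The main result concerns the covariant theory (Theorems~\ref{main} and~\ref{RP}). After Wick ordering, every order of the perturbation series has a limit when the ultraviolet cutoff is removed, and the series has a positive radius of convergence. Its sum is the system of vacuum expectation values of an interacting operator-valued field. These correlation functions are $O_q(4)$-invariant. In the massless case they are also invariant under dilatation by $q$, and reflection positive for the inversion in the unit sphere. The coupling constant and the field are not renormalized. The reason is that the radius is discrete, while on spherical harmonics of degree $k$ both the kinetic term and the quantum dimension grow like $q^{-2k}$. This is the power counting of a two-dimensional theory.

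The functional integral is better behaved still (Theorem~\ref{bose}). All its Feynman graphs converge, including the tadpoles, and the massless theory exists and is non-Gaussian for every $g>0$. This should be compared with the Gaussian scaling limits of the undeformed lattice theory~\cite{ADC}. The result for the functional integral also holds when the kinetic term is built from the Laplace operator. We show that this second kinetic term does not regularize the covariant theory, and that Wick ordering cannot be omitted there (Proposition~\ref{sharp}).

The covariant construction uses stochastic quantization~\cite{PW} with free noise~\cite{BS,GS}, the decomposition of Da Prato and Debussche~\cite{DD}, and a free quasi-free state~\cite{Sh}. The Banach algebra in Section~\ref{fock} is a variant of the one that Chandra, Hairer and Peev~\cite{CHP} introduced to control products $XvX$ in their local solution theory for free $\Phi^4_3$. A stochastic quantization on two-dimensional Moyal space is given in~\cite{SWW}. The relation between planar graphs and Schwinger--Dyson equations is classical~\cite{BIPZ,GM}, and was extended to models with quantum symmetry and finitely many variables in~\cite{GJSZ,Nel}. The new ingredients are the diagonalization of the action, the product estimates on the quantum sphere which make the construction uniform in the cutoff, and the proof of reflection positivity by resampling the field outside the unit sphere and inside it.

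Three questions are not settled here. The covariant theory is constructed for small coupling only, braided graphs with crossings are not considered, and neither is covariance under braided translations.

Section~\ref{prel} recalls harmonic analysis on $\mR^4_q$ and proves the basic inequalities on the quantum sphere. The action is diagonalized in Section~\ref{secaction}. Section~\ref{graphs} defines the covariant perturbation series and Section~\ref{construction} sums it. The functional integral is constructed in Section~\ref{secbose}, and Section~\ref{secdiv} locates the remaining divergences.

\section{Preliminaries}\label{prel}

We write $A\lesssim B$ if $A\le CB$ with a constant $C$ depending only on $q$. For $k\ge0$ put
\[
[k]=\frac{1-q^{2k}}{1-q^2},\qquad \theta_k=q^{k+1},\qquad \omega_k=\theta_k^{-1}+\theta_k,\qquad d_k=\frac{\theta_k^{-1}-\theta_k}{q^{-1}-q}.
\]
Then $\omega_k\ge\omega_0>2$ and $q^{-k}\le d_k\lesssim q^{-k}$.

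\subsection{Quantum Euclidean space}

We use the conventions of \cite[Section~2.2]{Cou} with $m=4$, so $\mu=1+q^{-2}$. The $*$-algebra $\cP$ of polynomials on $\mR^4_q$ is generated by $x^1,\dots,x^4$. It carries a coaction of $O_q(4)$, partial derivatives $\partial^j$, the Laplace operator $\Delta$, and the dilatation $\Lambda^{1/2}\colon x^j\mapsto qx^j$. The element $\bx^2=\sum_j(x^j)^*x^j$ is central and invariant. The space $\cS_k$ of harmonic polynomials of degree $k$ is an irreducible comodule, and $\cP=\bigoplus_{l,k}\bx^{2l}\cS_k$. For $S\in\cS_k$ the following formulae hold, see \cite[Sections~2.2 and~4.1]{Cou}:
\begin{gather}
\partial^j\big(f(\bx^2)S\big)=\mu\,\frac{f(\bx^2)-f(q^2\bx^2)}{(1-q^2)\bx^2}\,x^jS+f(q^2\bx^2)\,\partial^jS,\qquad \sum_j(x^j)^*\partial^jS=[k]S,\label{der}\\
\Delta(\bx^{2l}S)=\mu^2[l][l+k+1]\,\bx^{2l-2}S,\label{lap}\\
x^jS=A^jS+\bx^2B^jS,\qquad A^jS\in\cS_{k+1},\qquad B^jS=\frac{\partial^jS}{\mu[k+1]}\in\cS_{k-1}.\label{AB}
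\end{gather}

\subsection{The quantum sphere}

The algebra $\cS=\cP/(\bx^2-1)=\bigoplus_k\cS_k$ is the coordinate $*$-algebra of $SU_q(2)$, on which the rotations act by left and right translations, see~\cite{Fio06}. The normalized invariant integral over the sphere is therefore the Haar state $h$. Put $\la f,g\ra=h(f^*g)$ and $\|f\|=\la f,f\ra^{1/2}$. We write $\|f\|_\infty$ for the operator norm of left multiplication by $f$, $P_k$ for the orthogonal projection onto $\cS_k$, and $P_{\le N}=\sum_{k\le N}P_k$.

The space $\cS_k$ is spanned by the entries $D^k_{ij}$, with $i,j\in\{-k/2,\dots,k/2\}$, of the unitary corepresentation of spin $k/2$. They satisfy, see \cite[Chapter~4]{KS},
\[
(D^k_{ij})^*=(-q)^{j-i}D^k_{-i,-j},\qquad h\big((D^k_{ij})^*D^k_{ij}\big)=\frac{q^{-2i}}{d_k},\qquad h\big(D^k_{ij}(D^k_{ij})^*\big)=\frac{q^{2j}}{d_k},
\]
and different entries are orthogonal for both $h(f^*g)$ and $h(fg^*)$. An index $a=(k,i,j)$ has \emph{degree} $|a|=k$ and \emph{weight} $(i,j)$. Put
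\[
e_a=d_k^{1/2}q^iD^k_{ij},\qquad \rho_a=h(e_ae_a^*)=q^{2i+2j}.
\]
The $e_a$ form an orthonormal basis of $\cS$, and $e_a^*$ is a multiple of the basis vector with the same degree and the opposite weight. Orthogonality and unitarity give
\begin{equation}\label{KMS}
h(e_af)=\rho_ah(fe_a)\quad\text{for }f\in\cS,\qquad \sum_{|a|=k}e_ae_a^*=\sum_{|a|=k}\rho_a^{-1}e_a^*e_a=d_k^2 .
\end{equation}
The Clebsch--Gordan decomposition gives the \emph{selection rule}: if $\la e_b,e_{a_1}e_{a_2}e_{a_3}\ra\ne0$, then the weight of $b$ is the sum of the weights of the $a_i$, and each of the four degrees is at most the sum of the other three.

The state $h$ is not a trace, so left and right multiplication have to be estimated separately.

\begin{lemma}\label{bern}
For $f\in\cS_k$ and $g\in\cS$,
\begin{equation}\label{bern1}
\|f^*\|\le\|f\|_\infty\le d_k\|f\|,\qquad \|gf\|\le d_k\|g\|\,\|f\|.
\end{equation}
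If $f=f^*$, then moreover $\|f\|_\infty\le(k+1)d_k^{1/2}\|f\|$.
\end{lemma}

\begin{proof}
Write $f=\sum\alpha_ae_a$. For any operators $R_a$ we have $\|\sum\alpha_aR_a\|^2\le\sum|\alpha_a|^2\,\|\sum R_aR_a^*\|$. Let $R_a$ be left multiplication by $e_a$. Then $\sum R_aR_a^*=d_k^2$ by \eqref{KMS}, which bounds $\|f\|_\infty$; and $\|f^*\|\le\|f^*\|_\infty=\|f\|_\infty$. Now let $R_a$ be right multiplication by $e_a$. By \eqref{KMS} its adjoint is right multiplication by $\rho_a^{-1}e_a^*$, and again $\sum R_aR_a^*=d_k^2$. This proves \eqref{bern1}.

Unitarity and the formula for $(D^k_{ij})^*$ give $\|D^k_{ij}\|_\infty\le\min(1,q^{j-i})\le q^{(j-i)/2}$. Hence $\|e_a\|_\infty\le d_k^{1/2}\rho_a^{1/4}$. Since $\dim\cS_k=(k+1)^2$ and $\|f^*\|^2=\sum\rho_a|\alpha_a|^2$, two applications of the Cauchy--Schwarz inequality give
\[
\|f\|_\infty\le d_k^{1/2}\sum_a\rho_a^{1/4}|\alpha_a|\le(k+1)d_k^{1/2}\|f\|^{1/2}\|f^*\|^{1/2}.\qedhere
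\]
\end{proof}

\section{The action}\label{secaction}

A field $\phi$ is a sum of products of elements of $\cS$ with functions of the central radius $r=(\bx^2)^{1/2}$. Let $\phi_n\in\cS$ be its value at $r=q^n$. The invariant integral of \cite{Fio93,St96,Cou} is, up to normalization,
\[
\int\phi=(1-q)\sum_{n\in\mZ}q^{4n}h(\phi_n).
\]
We use the variables $u(n)=q^n\phi_n$, with $\la u,u'\ra=\sum_n\la u(n),u'(n)\ra$. The dilatation $\phi\mapsto q\Lambda^{1/2}\phi$ becomes the shift of $n$, and the inversion in the unit sphere becomes $n\mapsto-n$. Define operators $L$ and $K$ by their restrictions to $\cS_k$-valued sequences,
\[
(L_ku)(n)=\omega_ku(n)-u(n+1)-u(n-1),\qquad K_k=\omega_kL_k .
\]
The kernel of $L_k^{-1}$ is
\begin{equation}\label{green}
L_k^{-1}(n,n')=\frac{\theta_k^{|n-n'|}}{\theta_k^{-1}-\theta_k}.
\end{equation}

\begin{proposition}\label{diag}
For finitely supported $u$,
\[
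\sum_j\int(\partial^j\phi)^*\partial^j\phi=Z\la u,Ku\ra,\qquad -\int\phi^*\Lambda^{-1/2}\Delta\phi=Z'\la u,Lu\ra,
\]
with $Z=(1-q)q^{-2}\mu/(1-q^2)^2$ and $Z'=(1-q)q^3\mu^2/(1-q^2)^2$.
\end{proposition}

\begin{proof}
Let $u$ take values in $\cS_k$. Equations \eqref{der} and \eqref{AB} give
\[
(\partial^j\phi)_n=\frac{\mu q^{-2n}}{1-q^2}\Big(A^j\big(u(n)-\theta_k^{-1}u(n+1)\big)+B^j\big(u(n)-\theta_ku(n+1)\big)\Big).
\]
Put $b_k=[k]/(\mu[k+1])$. For $S\in\cS_k$ and $S'\in\cS_{k'}$ we have, on the sphere,
\[
\sum_j\la x^jS,x^jS'\ra=\la S,S'\ra,\qquad \sum_j\la x^jS,B^jS'\ra=b_{k'}\la S,S'\ra .
\]
For $k'=k+2$ this shows that $\sum_j\la A^jS,B^jS'\ra=0$, so different degrees do not mix. For $k'=k$ it gives $\sum_j\|B^jS\|^2=b_k\|S\|^2$ and $\sum_j\|A^jS\|^2=(1-b_k)\|S\|^2$. The first formula now follows from
\[
\sum_n\|u(n)-\theta_k^{\pm1}u(n+1)\|^2=\theta_k^{\pm1}\la u,L_ku\ra,\qquad (1-b_k)\theta_k^{-1}+b_k\theta_k=\frac{\omega_k}{1+q^2}.
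\]
The operator $\Delta$ is a $q$-difference operator in $r$, so it is determined by \eqref{lap}:
\[
(\Delta\phi)_n=\frac{\mu^2q^{-2n}}{(1-q^2)^2}\big(\phi_n-q\omega_k\phi_{n+1}+q^2\phi_{n+2}\big).
\]
Hence $(\Lambda^{-1/2}\Delta\phi)_n=-q^3\mu^2(1-q^2)^{-2}q^{-3n}(L_ku)(n)$, which gives the second formula.
\end{proof}

Both expressions reduce to the usual kinetic term when $q\to1$. The factor $\Lambda^{-1/2}$ in the second one makes the Laplace operator symmetric. After multiplying $u$ by $Z^{1/2}$, the action \eqref{action} becomes
\begin{equation}\label{action2}
\frac12\la u,(K+M^2q^{2n})u\ra+\frac\lambda4\sum_nh\big(u(n)^4\big),\qquad M^2=\frac{(1-q)m_0^2}{Z},\quad\lambda=\frac{(1-q)g}{Z^2}.
\end{equation}

In Sections~\ref{graphs} and~\ref{construction} the term $M^2q^{2n}$, with $M\ge0$, is included in $K$. Let $p^k_t$ and $G_k$ be the kernels of $e^{-tK_k}$ and $K_k^{-1}$. The operator $\omega_k(\omega_k-2)-K_k$ generates a symmetric random walk with killing, and $\omega_k(\omega_k-2)\ge(1-q)^2q^{-2k}$. So $p^k_t$ and $G_k$ are symmetric and non-negative, and
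\begin{equation}\label{heat}
\sum_{n'}G_k(n,n')=\int_0^\infty\sum_{n'}p^k_t(n,n')\,dt\lesssim q^{2k}.
\end{equation}

\section{Planar Feynman graphs}\label{graphs}

The tensor $\iota_k=\sum_{|a|=k}e_a\otimes e_a^*$ is inverse to the pairing $h(fg)$ on $\cS_k$:
\begin{equation}\label{snake}
\sum_{|a|=k}e_a\,h(e_a^*f)=P_kf=\sum_{|a|=k}h(fe_a)\,e_a^* .
\end{equation}
The pairing is $O_q(4)$-invariant, so $\iota_k$ is too, and by Schur's lemma it spans the invariants in $\cS_k\otimes\cS_k$. For $k\ge1$ it is not symmetric, because the $\rho_a$ are not all equal to $1$. Thus a commuting field with an invariant two-point function has no angular modes. Graphs without crossings avoid this obstruction.

A \emph{planar graph with $p$ legs} is a finite graph embedded in the lower half-plane, taken up to isotopy. It has $p$ end points on the boundary line, numbered from left to right, and a number $|\Gamma|$ of four-valent vertices in the interior. Every component is required to contain an end point.

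Give each edge $e$ of such a graph $\Gamma$ a degree $k_e$, draw every vertex with its four edges leaving downwards, and read the picture from bottom to top. A minimum of an edge stands for $\iota_{k_e}$, a maximum for the pairing, and a vertex for the form $h(f_1f_2f_3f_4)$. The result is a tensor $\mathrm{ev}(\Gamma,k)\in\cS^{\otimes p}$. It is $O_q(4)$-invariant, since all its building blocks are. It depends only on the isotopy class of $\Gamma$. Indeed, by the graphical calculus for duals, see \cite[Section~4]{Sel}, this needs only \eqref{snake} and the invariance of the vertex under rotation,
\[
\sum_ah(f_1e_a^*)\,h(f_2f_3f_4e_a)=h(f_1f_2f_3f_4),
\]
which follows from \eqref{KMS}.

\begin{definition}\label{defW}
The Wick ordered correlation functions with cutoff $N$ are $W^N_0=1$ and the formal power series
\[
W^N_p(n_1,\dots,n_p)=\sum_\Gamma(-\lambda)^{|\Gamma|}\sum_{k_e\le N}\ \sum_{n_v\in\mZ}\ \prod_eG_{k_e}(n_e,n_e')\ \mathrm{ev}(\Gamma,k).
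\]
Here $\Gamma$ runs over the planar graphs with $p$ legs in which no edge joins a vertex to itself. The $i$-th end point has position $n_i$, the vertex $v$ has position $n_v$, and $n_e,n_e'$ are the positions of the ends of $e$.
\end{definition}

For finite $N$ each coefficient is a bounded function of $n_1,\dots,n_p$, as one sees by using \eqref{heat} along a spanning forest rooted at the end points. The value of the omitted tadpole is
\[
c_N(n)=\sum_{k\le N}d_k^2\,G_k(n,n).
\]

To state the field equation we need three operations on a family $W=(W_p)$. The operator $K^{(i)}$ is $K$ acting on the $i$-th argument and tensor factor. To form $m^{(i)}W_{p+2}$, set the arguments $i,i+1,i+2$ equal to $n_i$, multiply these three tensor factors, and apply $P_{\le N}$ to the product. For $i<j$, the tensor $\cup_{ij}W=\cup_{ji}W$ has $\sum_{k\le N}\iota_k$ in the positions $i$ and $j$, has $W_{j-i-1}$ in the positions between them, and has $W_{p-j+i-1}$ in the remaining positions.

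\begin{lemma}[Schwinger--Dyson equations]\label{SD}
For $1\le i\le p$, the family $W=W^N$ satisfies
\begin{equation}\label{SDeq}
K^{(i)}W_p+\lambda\,m^{(i)}W_{p+2}-2\lambda c_N(n_i)W_p=\sum_{j\ne i}\delta_{n_in_j}\cup_{ij}W .
\end{equation}
\end{lemma}

\begin{proof}
Enlarge the class of graphs by allowing edges from a vertex to itself, and bivalent vertices with weight $2\lambda c_N(n_v)h(f_1f_2)$. This does not change the sum. To see this, consider an edge from a vertex to itself. The disc it bounds contains no other part of the graph, because all valences are even and all components reach the boundary. By \eqref{KMS} such a vertex acts as a bivalent vertex with weight $-\lambda c_N(n_v)h(f_1f_2)$. The loop can lie on either of two sides, and these two contributions cancel the new bivalent vertex.

In the enlarged sum, $K^{(i)}$ replaces the propagator of the edge at the $i$-th end point by a Kronecker delta. If this edge leads to the $j$-th end point, it cuts the graph in two, and these graphs sum to $\delta_{n_in_j}\cup_{ij}W$. If it leads to a bivalent vertex, the graphs sum to $2\lambda c_N(n_i)W_p$. If it leads to a four-valent vertex, we push that vertex into the boundary and split it into three end points. This is a bijection onto the graphs with $p+2$ legs, and by \eqref{snake} the sum is $-\lambda m^{(i)}W_{p+2}$.
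\end{proof}

\begin{lemma}\label{unique}
Let $J=\varnothing$ or $J=\{0\}$. Let $W_p$ be formal power series in $\lambda$ whose coefficients are bounded functions $\mZ^p\to(P_{\le N}\cS)^{\otimes p}$. Suppose that $W_0=1$, that $W_p=W^N_p$ whenever all $n_i$ lie in $J$, and that $W$ satisfies the sum of the equations \eqref{SDeq} over the $i$ with $n_i\notin J$. Then $W=W^N$.
\end{lemma}

\begin{proof}
Otherwise take the lowest order in $\lambda$ at which the families differ, and the smallest $p$ for which they differ at this order. Let $Y$ be a component of the difference, with degrees $k_1,\dots,k_p$. Then $\sum_{n_i\notin J}K^{(i)}Y=0$, and so
\[
\sum_{n_i\notin J}\omega_{k_i}^2\,|Y(n_1,\dots,n_p)|\le2\sum_{n_i\notin J}\omega_{k_i}\sup|Y|.
\]
Also $Y$ vanishes when all $n_i$ lie in $J$. Hence $\sup|Y|\le(2/\omega_0)\sup|Y|$ and $Y=0$, a contradiction.
\end{proof}

\section{The covariant field}\label{construction}

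We will obtain the field as the stationary solution of the Langevin equation
\[
\partial_tu=-Ku-\lambda P_{\le N}(u^3-2c_Nu)+\text{noise},
\]
where $t$ is an auxiliary time and the noise acts on a full Fock space.

\subsection{An algebra of normally ordered operators}\label{fock}

Let $\fh=L^2(\mR)\otimes\ell^2(\mZ)$. Consider the full Fock space, with vacuum $\Omega$, over the direct sum of one copy of $\fh$ for each index $a$. Its creation operators $\ell_a(\xi)$ satisfy
\begin{equation}\label{cuntz}
\ell_a(\xi)^*\ell_b(\eta)=\delta_{ab}\la\xi,\eta\ra,\qquad \ell_a(\xi)^*\Omega=0 .
\end{equation}
A \emph{word} is a pair of sequences of indices $w=(a_1,\dots,a_r;b_1,\dots,b_s)$, and its length is $r+s$. The formula
\[
\ell_w(\xi_1\otimes\dots\otimes\xi_r\otimes\bar\eta_1\otimes\dots\otimes\bar\eta_s)=\ell_{a_1}(\xi_1)\cdots\ell_{a_r}(\xi_r)\,\ell_{b_s}(\eta_s)^*\cdots\ell_{b_1}(\eta_1)^*
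\]
extends to a contraction from the Hilbert space $\fh_w=\fh^{\otimes r}\otimes\bar\fh^{\otimes s}$ to the bounded operators. Let $\fA$ be the space of operator-valued functions
\[
x(t,n)=\sum_w\ell_w\big(x_w(t,n)\big),\qquad \|x\|=\sum_w\sup_{t,n}\|x_w(t,n)\|<\infty,
\]
with continuous kernels $x_w\colon\mR\times\mZ\to\fh_w$. The kernels are determined by $x$. By \eqref{cuntz}, a product $\ell_w(\kappa)\ell_{w'}(\kappa')$ is either zero or equal to $\ell_{w''}(\kappa'')$. Here $w''$ depends only on $w$ and $w'$, the lengths add modulo $2$, and $\kappa''$ is a partial contraction of $\kappa\otimes\kappa'$, so that $\|\kappa''\|\le\|\kappa\|\|\kappa'\|$. Thus $\fA$ is a Banach $*$-algebra.

For $\gamma\in\mR$ let $\cB_\gamma$ be the Banach space of formal sums
\[
v=\sum_ce_c\otimes v^c,\qquad \|v\|_\gamma=\sum_cq^{-\gamma|c|}\|v^c\|<\infty,
\]
where each $v^c\in\fA$ involves only words of odd length. Products and adjoints are taken in both tensor factors. By \eqref{heat}, the operator
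\[
(Iv)^c(t,n)=\int_0^\infty\sum_{n'}p^{|c|}_s(n,n')\,v^c(t-s,n')\,ds
\]
is bounded from $\cB_{-1/2}$ to $\cB_{3/2}$, uniformly in $M$. Here we use that the row sums of $p^k_s$ are at most $e^{-\omega_k(\omega_k-2)s}$.

\subsection{The Wick ordered cube}

Let $\xi_k(t,n)\in\fh$ be the function $(s,n')\mapsto\sqrt2\,1_{s<t}\,p^k_{t-s}(n,n')$. It depends continuously on $t$, and
\begin{equation}\label{xi}
\|\xi_k(t,n)\|^2=G_k(n,n).
\end{equation}
The free field is $X_N=X^-+X^+$, where $X^\pm=\sum_{|a|\le N}y^\pm_a\otimes\beta^\pm_a$ and
\[
y^-_a=\frac{e_a}{d_{|a|}},\qquad \beta^-_a=d_{|a|}\,\ell_a(\xi_{|a|})^*,\qquad y^+_a=(y^-_a)^*,\qquad\beta^+_a=(\beta^-_a)^*.
\]
Lemma~\ref{bern} and \eqref{heat} give
\begin{equation}\label{ybeta}
\|y^\pm_a\|_\infty\le1,\qquad \|y^-_a\|=d_{|a|}^{-1}\le q^{|a|},\qquad\|\beta^\pm_a\|\lesssim1 .
\end{equation}
By \eqref{KMS} and \eqref{cuntz} we have $X^-X^+=c_N$. Therefore
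\[
Q_N(v)=(X_N+v)^3-2c_N(X_N+v)
\]
is the sum of those monomials of degree three in $X^+$, $X^-$ and $v$ in which no $X^-$ is immediately followed by $X^+$. We use this description to define $Q_\infty$. The next proposition is the central estimate of the paper. Its proof uses only the continuity of $\xi_k$ and \eqref{xi}, so it holds for any Hilbert space $\fh$ and any $\xi_k$ with these properties.

\begin{proposition}\label{cube}
Each monomial in $Q_N$, as a multilinear function of its factors $v$, is bounded from $\cB_{3/2}$ to $\cB_{-1/2}$, uniformly in $N\le\infty$ and $M\ge0$. The sums over the indices of the factors $X^\pm$ converge absolutely, so $Q_N(v)\to Q_\infty(v)$ for every $v\in\cB_{3/2}$.
\end{proposition}

\begin{proof}
The norms are $\ell^1$-norms. So we may assume that each factor $v$ has the form $e_c\otimes x$, where $x$ involves a single word, of odd length, and $\|x\|=1$. Let $l$ be the sum of the degrees $|c|$ of these factors, and let $D\lesssim q^{-l}$ be the product of the numbers $d_{|c|}$. The monomial is a sum, over the indices of its factors $X^\pm$, of terms $z\otimes x'$. Here $\|x'\|\lesssim1$, and $z$ is a product of three elements of the form $y^\pm_a$ or $e_c$. Fix an index $b$ and put $j=|b|$. We will show that
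\begin{equation}\label{goal}
\sum_{x'\neq0}|\la e_b,z\ra|\lesssim(1+j+l)^{10}D .
\end{equation}
This suffices, because $\sum_bq^{j/2}(1+j+l)^{10}D\lesssim(1+l)^{10}q^{-l}\lesssim q^{-3l/2}$.

There are $\lesssim(1+R)^3$ indices of degree at most $R$. Lemma~\ref{bern} and \eqref{ybeta} give
\begin{equation}\label{two}
|\la e_b,z\ra|\le D,\qquad |\la e_b,z\ra|\le\|P_jz\|\le\min\big(\|z\|,\,d_j\|z^*\|\big).
\end{equation}

\emph{At most one factor $X^\pm$.} By the selection rule its index has degree at most $j+l$. So \eqref{goal} follows from the first bound in \eqref{two}.

\emph{The monomial $X^-vX^+$.} Here $x'=\beta^-_a\,x\,\beta^+_{a'}$. The word $(a_1,\dots,a_r;b_1,\dots,b_s)$ of $x$ is not empty. If $r\ge1$, then $x'=0$ unless $a=a_1$. If $r=0$, then $x'=0$ unless $a'=b_1$. So one of the two indices is fixed. The selection rule then fixes the weight of the other and leaves at most $2(j+l)+1$ values for its degree. Again \eqref{goal} follows from the first bound in \eqref{two}.

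\emph{The remaining monomials.} For each term with $\la e_b,z\ra\ne0$ we find a number $\kappa\ge0$ such that all indices of the factors $X^\pm$ have degree at most $j+l+2\kappa$, and
\begin{equation}\label{decay}
|\la e_b,z\ra|\lesssim D\,q^{\kappa-j-l}.
\end{equation}
The left-hand side of \eqref{goal} is then $\lesssim D\sum_\kappa(1+j+l+\kappa)^9\min(1,q^{\kappa-j-l})$, as required.

Suppose there are two factors $X^\pm$, so that $D=d_l$. Their degrees differ by at most $j+l$. Either the right one is $X^-$ or the left one is $X^+$. In the first case let $\kappa$ be the degree of the right one. Estimate the factors to the left of $y^-_a$ by their norms $\|\cdot\|_\infty$, and a factor $e_c$ to its right by \eqref{bern1}. This gives $\|z\|\le d_lq^\kappa$. In the second case let $\kappa$ be the degree of the left one and apply the same argument to $z^*$. Since $\|e_c^*\|\le d_l$, this gives $\|z^*\|\le d_l^2q^\kappa$. In both cases \eqref{two} implies \eqref{decay}.

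Suppose there are three factors $X^\pm$. Either the last two are $X^-$ or the first two are $X^+$. Let $\kappa$ be the larger of the degrees of these two. By the selection rule the remaining degree is at most $j+2\kappa$. In the first case \eqref{bern1} and \eqref{ybeta} give
\[
\|z\|\le\|y^-_ay^-_{a'}\|\le\min\big(\|y^-_a\|,\|y^-_{a'}\|\big)\le q^\kappa .
\]
In the second case the same bound holds for $\|z^*\|$. Again \eqref{two} implies \eqref{decay}.
\end{proof}

\subsection{The correlation functions}

By a \emph{component} of $W^N_p$ we mean the coefficient of a basis tensor $e_{a_1}\otimes\dots\otimes e_{a_p}$ at fixed $n_1,\dots,n_p$.

\begin{theorem}\label{main}
There is a number $\lambda_0>0$, depending only on $q$, such that the following holds for every $M\ge0$.
\begin{enumerate}
\item[$(i)$] Each component of $W^N_p$ converges for $|\lambda|<\lambda_0$. As $N\to\infty$ it tends, coefficient by coefficient and locally uniformly in this disc, to a convergent power series. We denote the limit by $W_p$.
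\item[$(ii)$] The tensors $W_p(n_1,\dots,n_p)$ are $O_q(4)$-invariant. If $M=0$, then $W_p$ is also invariant under the dilatation $(n_i)\mapsto(n_i+1)$ and the inversion $(n_i)\mapsto(-n_i)$.
\item[$(iii)$] For real $\lambda$ with $|\lambda|<\lambda_0$ there are bounded operators $u^a(n)$ on the Fock space such that $\sum_{|a|=k}e_a\otimes u^a(n)$ is self-adjoint for all $k$ and $n$, and
\begin{equation}\label{vev}
W_p(n_1,\dots,n_p)=\sum_{a_1,\dots,a_p}e_{a_1}\otimes\dots\otimes e_{a_p}\,\big\la\Omega,u^{a_1}(n_1)\cdots u^{a_p}(n_p)\Omega\big\ra .
\end{equation}
\item[$(iv)$] The theory is interacting: for small $\lambda\ne0$, the function $W_4$ is not the sum of the two planar products of two functions $W_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the Langevin equation.} Put $\Phi_N(v)=-\lambda P_{\le N}IQ_N(v)$ for $N\le\infty$. By Proposition~\ref{cube} we can choose $\lambda_0$ with the following property. For $|\lambda|\le\lambda_0$, the map $\Phi_N$ sends the unit ball of $\cB_{3/2}$ into the ball of radius $1/2$ and has Lipschitz constant at most $1/2$ there. Let $v_N$ be its fixed point. It is the uniform limit of the iterates $\Phi_N^j(0)$, which are polynomials in $\lambda$. So $v_N$ is holomorphic for $|\lambda|<\lambda_0$. Moreover
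\[
\|v_N-v_\infty\|_{3/2}\le2\|\Phi_N(v_\infty)-\Phi_\infty(v_\infty)\|_{3/2}\longrightarrow0,
\]
and by Vitali's theorem the convergence is locally uniform in $\lambda$.

Put $u_N=X_N+v_N$. The following properties hold for the iterates and pass to the limit. The kernels of $u_N(t,n)$ are supported in times at most $t$, and they are the translates by $t$ of the kernels of $u_N(0,n)$. For real $\lambda$, each $P_ku_N$ is self-adjoint.

Let $\widetilde W^N_p$ be the right-hand side of \eqref{vev} for the operators $u_N^a(t,n)$. It does not depend on $t$. Its components are holomorphic in $\lambda$ and bounded in $\lambda,n_1,\dots,n_p$, and they converge locally uniformly in $\lambda$ as $N\to\infty$. Parts $(i)$ and $(iii)$, with $u^a(n)=u^a_\infty(0,n)$, will follow once we show that the Taylor series of $\widetilde W^N_p$ is $W^N_p$ for finite $N$.

\emph{Step 2: identification with the Feynman graphs.} Fix $N<\infty$ and write $u=u_N$. For $\epsilon>0$ let $\zeta_k(n)$ be the restriction of $\xi_k(\epsilon,n)$ to positive times. Then
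\[
\la\zeta_k(n),\zeta_k(n')\ra=2\int_0^\epsilon p^k_{2s}(n,n')\,ds=2\epsilon\,\delta_{nn'}+o(\epsilon).
\]
Put $\nu(n)=\sum_{|a|\le N}\big(e_a\otimes\ell_a(\zeta_{|a|}(n))^*+e_a^*\otimes\ell_a(\zeta_{|a|}(n))\big)$, which has norm $O(\epsilon^{1/2})$. The fixed point equation and the semigroup property give
\[
u(\epsilon)=e^{-\epsilon K}u(0)+\nu-\lambda\int_0^\epsilon e^{-(\epsilon-s)K}P_{\le N}(u^3-2c_Nu)(s)\,ds .
\]
Hence for each $n$, in operator norm,
\begin{equation}\label{incr}
u(\epsilon,n)=u(0,n)+\nu(n)-\epsilon\big(Ku+\lambda P_{\le N}(u^3-2c_Nu)\big)(0,n)+o(\epsilon).
\end{equation}

Let $x$ be an operator whose kernels are supported in negative times, and let $\zeta,\zeta'$ be supported in positive times. Then \eqref{cuntz} gives
\[
\ell_a(\zeta)^*x\,\Omega=0,\qquad \ell_a(\zeta)^*\,x\,\ell_b(\zeta')=\delta_{ab}\la\zeta,\zeta'\ra\la\Omega,x\Omega\ra .
\]
Insert \eqref{incr} into the expression for $\widetilde W^N_p$ at time $\epsilon$. By the first identity and its adjoint, the terms with one factor $\nu$ and otherwise only factors $u(0,\cdot)$ vanish. In a term with two factors $\nu$, in positions $i<j$, only the annihilation part of the first and the creation part of the second contribute. By the second identity this term equals $2\epsilon\,\delta_{n_in_j}\cup_{ij}\widetilde W^N+o(\epsilon)$. The terms with one factor of order $\epsilon$ from \eqref{incr} give $-\epsilon$ times the left-hand sides of \eqref{SDeq}. All other terms that differ from $\widetilde W^N_p$ are $o(\epsilon)$.

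Since $\widetilde W^N_p$ does not depend on time, the coefficient of $\epsilon$ vanishes. This is the sum of the equations \eqref{SDeq} over $i$. The Taylor coefficients of $\widetilde W^N_p$ are bounded by Cauchy's estimate. So Lemma~\ref{unique}, with $J=\varnothing$, gives $\widetilde W^N=W^N$.

\emph{Step 3: symmetry and interaction.} Every graph in Definition~\ref{defW} has the symmetries in $(ii)$, and they pass to the limit. For $(iv)$ consider the components along $1\otimes\dots\otimes1$ at $n_i=0$. For $W_2$ this is $G_0(0,0)+O(\lambda^2)$. For $W_4$ it is
\[
2G_0(0,0)^2-\lambda\sum_nG_0(0,n)^4+O(\lambda^2).\qedhere
\]
\end{proof}

\subsection{Reflection positivity}

\begin{theorem}\label{RP}
Let $M=0$ and $-\lambda_0<\lambda<\lambda_0$. Let $F$ be a non-commutative polynomial in the operators $u^a(n)$ with $n\ge0$, and let $\Theta F$ be the same polynomial in the operators $u^a(-n)$. Then
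\[
\la(\Theta F)\Omega,F\Omega\ra\ge0 .
\]
\end{theorem}

\begin{proof}
The left-hand side is a linear combination of components of the $W_p$, so it suffices to prove the inequality for finite $N$. We build a second field with the same correlation functions. It equals $u_N(0,0)$ on the unit sphere, and it is driven by new, separate noises on the two sides of that sphere.

Let $\fh'$ be a second copy of $\fh$, and let $\fh'_\pm$ be its subspaces with $\pm n>0$. We work in the Fock space built on $\fh\oplus\fh'$. Let $p^{k,\circ}_t\le p^k_t$ be the heat kernel of $K_k$ killed at $0$. It vanishes unless $nn'>0$. Use it in place of $p^k_t$ to define $I^\circ$ and $\xi^\circ_k(t,n)\in\fh'$. By \eqref{green} and the method of images, $\|\xi_k^\circ(t,n)\|^2=(1-\theta_k^{2|n|})G_k(0,0)$. Hence
\[
\hat\xi_k(t,n)=\theta_k^{|n|}\,\xi_k(0,0)\oplus\xi^\circ_k(t,n)
\]
satisfies \eqref{xi}. Let $\hat X_N$ and $\hat Q_N$ be the corresponding free field and Wick ordered cube. Define $v^\circ$ by $(v^\circ)^c(t,n)=\theta_{|c|}^{|n|}v_N^c(0,0)$, so that $\|v^\circ\|_{3/2}\le1/2$. The bounds used to choose $\lambda_0$ hold for $I^\circ$ and $\hat Q_N$ too. So the equation
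\[
\hat v=v^\circ-\lambda P_{\le N}I^\circ\hat Q_N(\hat v)
\]
has a unique solution in the unit ball. It is holomorphic in $\lambda$ and self-adjoint for real $\lambda$. Put $\hat u=\hat X_N+\hat v$.

We have $\hat u(t,0)=u_N(0,0)$ for all $t$. Since $K_k$ annihilates $\theta_k^{|n|}$ at every $n\ne0$, the expansion \eqref{incr} holds for $\hat u$ at these $n$, with $\nu$ formed from $\xi^\circ_k$. Now repeat Step~2 of the previous proof, with time translations acting on $\fh'$ only and with $\fh$ counted among the negative times. It shows that the correlation functions of $\hat u$ satisfy the sum of the equations \eqref{SDeq} over the $i$ with $n_i\ne0$. By Lemma~\ref{unique} with $J=\{0\}$, they equal $W^N_p$. We may therefore evaluate $F$ and $\Theta F$ on $\hat u(0,\cdot)$.

For $n\ge0$, the kernels of $\hat u(0,n)$ involve only $\fh\oplus\fh'_+$. Let $U$ be the unitary operator on the Fock space that is induced by the identity on $\fh$ and the reflection $n\mapsto-n$ on $\fh'$. Uniqueness of $\hat v$ gives $U\hat u(0,n)U^*=\hat u(0,-n)$. Thus $F\Omega$ lies in the Fock space built on $\fh\oplus\fh'_+$, and $(\Theta F)\Omega=UF\Omega$ lies in the one built on $\fh\oplus\fh'_-$. Their inner product is the squared norm of the projection of $F\Omega$ onto the Fock space built on $\fh$.
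\end{proof}

\section{The functional integral}\label{secbose}

We now quantize \eqref{action2} with commuting field variables. In this section $M=0$, and the kinetic operator may be either $K$ or $L$. In both cases \eqref{green} shows that the propagator is
\[
G_k(n,n')=G_k(0,0)\,\theta_k^{|n-n'|},\qquad G_k(0,0)\lesssim q^k .
\]
Let $E$ be the completion of the self-adjoint part of $\cS$ for the norm $|f|=\sum_kq^{-2k/5}\|P_kf\|$.

\begin{lemma}\label{vertex}
For self-adjoint $f_i\in\cS$ we have $|h(f_1f_2f_3f_4)|\lesssim|f_1|\,|f_2|\,|f_3|\,|f_4|$. Hence $V(f)=h(f^4)$ extends continuously to $E$. It satisfies $V(f)\ge h(f)^4$.
\end{lemma}

\begin{proof}
Let $f\in\cS_k$ and $g\in\cS_l$ be self-adjoint of norm one. Lemma~\ref{bern} gives both $\|fg\|\le(k+1)d_k^{1/2}$ and $\|fg\|\le d_l$. The geometric mean with weights $2/3$ and $1/3$ is
\[
\|fg\|\le(k+1)^{2/3}(d_kd_l)^{1/3}\lesssim q^{-2(k+l)/5}.
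\]
So $\|fg\|\lesssim|f||g|$ for all self-adjoint $f$ and $g$. It remains to note that $h(f_1f_2f_3f_4)=\la f_2f_1,f_3f_4\ra$, and that $\|f^2\|^2\ge h(f^2)^2\ge h(f)^4$.
\end{proof}

The self-adjoint part of $\cS_k$ is a real Hilbert space of dimension $(k+1)^2$ for the inner product $\mathrm{Re}\,h(fg)$. Let $\pi$ be the centered Gaussian measure under which the coordinates in orthonormal bases of these spaces are independent, with variance $G_k(0,0)$ in degree $k$. It is carried by $E$, because the mean of $\|P_kf\|$ is $\lesssim(k+1)q^{k/2}$. The free measure $\mP_0$ on $E^{\mZ}$ has covariance $G$. It is the stationary Markov chain with one-site law $\pi$ and transition operator $\Gamma^2$, where $\Gamma$ is the second quantization of the operator that equals $\theta_k^{1/2}$ in degree $k$. The measures with ultraviolet cutoff $N$ and volume cutoff $R$ are
\[
d\mP_{N,R}=\mathrm{const}\cdot\prod_{|n|\le R}w_N\big(u(n)\big)\,d\mP_0,\qquad w_N(f)=\exp\Big(-\frac\lambda4V(P_{\le N}f)\Big).
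\]
They contain no counterterms.

\begin{theorem}\label{bose}
Let $\lambda>0$, and let the kinetic operator be $K$ or $L$.
\begin{enumerate}
\item[$(i)$] As $N,R\to\infty$ in any manner, $\mP_{N,R}$ converges to a probability measure $\mP_\lambda$. The convergence holds in total variation on every finite set of radii, and for all moments.
\item[$(ii)$] The measure $\mP_\lambda$ is invariant under dilatation and inversion, and reflection positive for the inversion. Correlations of bounded local observables decay exponentially in $n$.
\item[$(iii)$] The measure $\mP_\lambda$ is not Gaussian.
\item[$(iv)$] Every Feynman graph without vacuum components, planar or not, converges absolutely.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\Gamma$ on $L^2(\pi)$ is positive and fixes $1$. It is compact, since its eigenvalues are the products of the numbers $\theta_k^{1/2}$. As these numbers are at most $q^{1/2}$, it is positivity improving and maps $L^2$ boundedly into $L^s$ with $s=1+q^{-1}>2$, see \cite[Chapter~I]{Si}.

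By Lemma~\ref{vertex}, $w_N$ converges pointwise on $E$ to $w=e^{-\lambda V/4}$, and $0<w_N,w\le1$. So $\cT_N=\Gamma w_N\Gamma$ converges in norm to $\cT=\Gamma w\Gamma$. The limit is positive, compact and positivity improving. Its largest eigenvalue $\tau$ is therefore simple, with a strictly positive unit eigenvector $\psi$, see \cite[Theorem~XIII.43]{RS}. Norm convergence gives a uniform spectral gap for large $N$. Hence $(\cT_N/\|\cT_N\|)^j$ converges in norm to the projection onto $\psi$ as $N,j\to\infty$.

The marginal of $\mP_{N,R}$ on $|n|\le n_0$ has a density with respect to $\mP_0$ that is proportional to
\[
\chi_{N,R}\big(u(-n_0)\big)\,\chi_{N,R}\big(u(n_0)\big)\prod_{|n|\le n_0}w_N\big(u(n)\big),\qquad \chi_{N,R}=\Gamma\,\cT_N^{R-n_0}1 .
\]
After normalization, $\chi_{N,R}$ converges in $L^s$ to $\chi=\Gamma\psi$. So the densities converge in $L^{s/2}(\mP_0)$ to
\[
\tau^{-2n_0-1}\chi\big(u(-n_0)\big)\,\chi\big(u(n_0)\big)\prod_{|n|\le n_0}w\big(u(n)\big).
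\]
Since $s/2>1$, this proves $(i)$.

These are the marginals of a stationary reversible Markov chain. This gives the two invariances. Given $u(0)$, the two halves of the chain are independent and identically distributed, which gives reflection positivity. The gap in the spectrum of $\cT$ gives the decay. This proves $(ii)$.

The law of $u(0)$ is $\tau^{-1}\chi^2w\,\pi$. So $h(u(0))$ is not constant, and by Lemma~\ref{vertex} the mean of $\exp(\lambda h(u(0))^4/4)$ is at most $\tau^{-1}\|\chi\|^2$. No non-constant Gaussian variable has this property, which proves $(iii)$.

For $(iv)$, expand every propagator in the real orthonormal bases. By Lemma~\ref{vertex}, each end of an edge of degree $k$ contributes a factor $\lesssim q^{-2k/5}$ to its vertex. An internal edge therefore contributes at most a constant times
\[
\sum_k(k+1)^2q^{-4k/5}q^kq^{|n-n'|}\lesssim q^{|n-n'|}.
\]
The sums over the positions converge because every vertex is connected to an external leg.
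\end{proof}

\section{The remaining divergences}\label{secdiv}

In this section $M=0$. We first show that Theorem~\ref{main} needs both Wick ordering and the kinetic term in \eqref{action}. The one-loop bubble of the covariant theory is
\[
B_N(n)=\sum_{k\le N}d_k^2\,G_k(0,n)^2 .
\]

\begin{proposition}\label{sharp}
The tadpole $c_N$ of the covariant theory tends to infinity with $N$. If $K$ is replaced by $L$ in Definition~{\rm\ref{defW}}, then the coefficient of $\lambda^2$ in the connected part of $W^N_4$ diverges as $N\to\infty$.
\end{proposition}

\begin{proof}
For $K$, equation \eqref{green} gives $d_kG_k(0,0)=(q^{-1}-q)^{-1}\omega_k^{-1}$. So the terms $d_k^2G_k(0,0)$ of $c_N$ tend to $(q^{-1}-q)^{-2}$.

There are two connected graphs with four legs and two vertices in Definition~\ref{defW}. In each of them the vertices are joined by two edges. By \eqref{KMS}, the component of either graph along $1^{\otimes4}$ at $n_i=0$ is
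\[
\sum_{n,n'}G_0(0,n)^2\,B_N(n-n')\,G_0(0,n')^2 .
\]
All terms are positive. For $L$ we have $d_kG_k(0,0)=(q^{-1}-q)^{-1}$, so $B_N(0)=(N+1)(q^{-1}-q)^{-2}$.
\end{proof}

Finally, the one-loop divergences of the undeformed theory appear as singularities in $q$, as was proposed in~\cite{Maj}. For $K$, equation \eqref{green} gives
\[
\sum_{n\in\mZ}B_\infty(n)=\frac1{(q^{-1}-q)^2}\sum_{j\ge1}\frac{q^{2j}}{1-q^{4j}} .
\]
This is holomorphic for $|q|<1$, and its terms have poles at roots of unity. As $q\to1$ we have $\lambda\sim4(1-q)^3g$ by \eqref{action2}, and comparison of the series with an integral gives
\[
\lambda\sum_{n\in\mZ}B_\infty(n)\sim\frac g4\log\frac1{1-q}.
\]
This is the logarithmic divergence of the coupling constant. In the functional integral with kinetic term $Z'L$, the free expectation of $h(\phi^2)$ on the unit sphere is
\[
\frac1{Z'}\sum_{j\ge1}\frac{j^2q^j}{1-q^{2j}}\sim\frac{7\zeta(3)}{4(1-q)^2},
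\]
which is the quadratic divergence of the mass. In both cases $(1-q)^{-1}$ plays the role of the momentum cutoff.

\begin{thebibliography}{99}\small

\bibitem{ADC} Aizenman M., Duminil-Copin H., Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models, \emph{Ann. of Math.} \textbf{194} (2021), 163--235.

\bibitem{BS} Biane P., Speicher R., Free diffusions, free entropy and free Fisher information, \emph{Ann. Inst. H.~Poincar\'e Probab. Statist.} \textbf{37} (2001), 581--606.

\bibitem{BIPZ} Br\'ezin E., Itzykson C., Parisi G., Zuber J.-B., Planar diagrams, \emph{Comm. Math. Phys.} \textbf{59} (1978), 35--51.

\bibitem{CDP} Chaichian M., Demichev A., Pre\v snajder P., Quantum field theory on the noncommutative plane with $E_q(2)$ symmetry, hep-th/9904132.

\bibitem{CHP} Chandra A., Hairer M., Peev M., Noncommutative regularity structures, arXiv:2509.07948.

\bibitem{Cou} Coulembier K., The Fourier transform on quantum Euclidean space, \emph{SIGMA} \textbf{7} (2011), 047.

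\bibitem{DD} Da Prato G., Debussche A., Strong solutions to the stochastic quantization equations, \emph{Ann. Probab.} \textbf{31} (2003), 1900--1916.

\bibitem{Filk} Filk T., Divergencies in a field theory on quantum space, \emph{Phys. Lett.~B} \textbf{376} (1996), 53--58.

\bibitem{Fio93} Fiore G., The $SO_q(N,\mR)$-symmetric harmonic oscillator on the quantum Euclidean space $\mR^N_q$ and its Hilbert space structure, \emph{Internat. J. Modern Phys.~A} \textbf{8} (1993), 4679--4729.

\bibitem{Fio06} Fiore G., $q$-Quaternions and $q$-deformed $su(2)$ instantons, hep-th/0603138.

\bibitem{GKP} Grosse H., Klim\v c\'\i k C., Pre\v snajder P., On finite 4D quantum field theory in non-commutative geometry, hep-th/9602115.

\bibitem{GJSZ} Guionnet A., Jones V.F.R., Shlyakhtenko D., Zinn-Justin P., Loop models, random matrices and planar algebras, arXiv:1012.0619.

\bibitem{GM} Guionnet A., Maurel-Segala \'E., Combinatorial aspects of matrix models, math/0503064.

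\bibitem{GS} Guionnet A., Shlyakhtenko D., Free diffusions and matrix models with strictly convex interaction, \emph{Geom. Funct. Anal.} \textbf{18} (2009), 1875--1916.

\bibitem{HM} Hersent K., Mercati F., UV/IR mixing as an artifact of non-covariant quantisation, arXiv:2606.17964.

\bibitem{KM} Kempf A., Majid S., Algebraic $q$-integration and Fourier theory on quantum and braided spaces, \emph{J.~Math. Phys.} \textbf{35} (1994), 6802--6837.

\bibitem{KS} Klimyk A., Schm\"udgen K., \emph{Quantum groups and their representations}, Springer, Berlin, 1997.

\bibitem{Maj} Majid S., On $q$-regularization, \emph{Internat. J. Modern Phys.~A} \textbf{5} (1990), 4689--4696.

\bibitem{Nel} Nelson B., Free transport for finite depth subfactor planar algebras, arXiv:1406.4766.

\bibitem{Oe} Oeckl R., Braided quantum field theory, \emph{Comm. Math. Phys.} \textbf{217} (2001), 451--473.

\bibitem{PW} Parisi G., Wu Y.-S., Perturbation theory without gauge fixing, \emph{Sci. Sinica} \textbf{24} (1981), 483--496.

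\bibitem{RS} Reed M., Simon B., \emph{Methods of modern mathematical physics.~IV}, Academic Press, New York, 1978.

\bibitem{Sel} Selinger P., A survey of graphical languages for monoidal categories, arXiv:0908.3347.

\bibitem{Sh} Shlyakhtenko D., Free quasi-free states, \emph{Pacific J. Math.} \textbf{177} (1997), 329--368.

\bibitem{Si} Simon B., \emph{The $P(\phi)_2$ Euclidean (quantum) field theory}, Princeton University Press, Princeton, 1974.

\bibitem{SWW} Song C., Weber H., Wulkenhaar R., Stochastic quantization of $\lambda\phi^4_2$-theory in 2-d Moyal space, arXiv:2502.02355.

\bibitem{St96} Steinacker H., Integration on quantum Euclidean space and sphere, \emph{J.~Math. Phys.} \textbf{37} (1996), 4738--4749.

\bibitem{St04} Steinacker H., Field theoretic models on covariant quantum spaces, hep-th/0408125.

\bibitem{Wa} Wachter H., Zero-point energy of a scalar field in $q$-deformed Euclidean space, arXiv:2601.07869.

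\end{thebibliography}

\end{document}
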